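\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,geometry,chngcntr,algorithmic}
\usepackage[colorlinks=true]{hyperref}

\counterwithout{subsection}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{Im}

\title[Hodge ideals in polynomial time]{Hodge ideals in time polynomial in the number of variables}
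\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a randomized algorithm that computes the Hodge ideals $I_p(\alpha D)$, for all rational $\alpha\in(0,1]$, of a hypersurface $D$ of degree $d$ in $n$ variables in time $n^{O((p+1)d)}$, up to a polynomial in the bit size of the coefficients. For large $n$ the exponent is optimal up to a constant factor. If the generators may be returned as straight-line programs, the time drops to $d^{O((p+1)d)}$ times a fixed polynomial in the length of the input. The same bounds hold for the $V$-filtration and, with $p=0$, for multiplier ideals, jumping numbers and the log canonical threshold. For fixed $d$ and $p$ there is also a deterministic polynomial time algorithm.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in R=\C[x_1,\dots,x_n]$ be a reduced polynomial of degree $d\ge2$ and let $D=\textnormal{div}(f)$. For $\alpha\in\Q\cap(0,1]$, Saito's theory \cite{Sai88,Sai90} puts a Hodge filtration on the twisted localization $R_ff^{-\alpha}$. Musta\c{t}\u{a} and Popa \cite{MP19a,MP19b} encode it in the Hodge ideals, which are given by
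\[ F_p(R_ff^{-\alpha})=I_p(\alpha D)f^{-p-\alpha},\qquad p\ge0. \]
The case $p=0$ recovers the multiplier ideals. By \cite{MP20}, all these ideals can be read from the $R$-modules
\[ G_pV^\alpha=V^\alpha\iota_+R\cap\bigoplus_{j=0}^pR\,\partial_t^j\delta, \]
where $\iota$ is the graph embedding of $f$ and $V^\bullet$ is the filtration of Kashiwara and Malgrange \cite{Kas83,Mal83}.

Berkesch and Leykin \cite{BL10} and Shibuta \cite{Shi11} gave algorithms for multiplier ideals. Blanco \cite{Bla22} gave an algorithm for the modules $G_pV^\alpha$, and hence for Hodge ideals, which L\H{o}rincz and Perlman \cite{LP26} have extended to weighted Hodge ideals. These methods use Gr\"obner bases in the Weyl algebra, whose worst case cost is doubly exponential in $n$. Faster Gr\"obner bases would not make Blanco's algorithm polynomial in $n$: it lists the roots of a multiple of the Bernstein--Sato polynomial, and for a quartic there can be at least $2^n-1$ of them (Example~\ref{ex:roots}).

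We show that the dependence on $n$ is nevertheless polynomial. Let $f$ have integer coefficients whose absolute values add up to at most $2^h$, with $h\ge1$. It need not be reduced. Put
\[ e=(p+1)d,\qquad m=\min\{n,e\},\qquad N=\binom{n+e}{n}. \]
Thus $N$ is the number of monomials of degree at most $e$. Time is measured in bit operations, and all implied constants are absolute unless a parameter is declared fixed.

\begin{enumerate}[i)]
\item The randomized Algorithm~\ref{alg} computes generators of $G_pV^\alpha$, for all $\alpha\in\Q\cap(0,1]$ at once, in time
\[ (hNd^m)^{O(1)}, \]
see Theorem~\ref{thm:main}. This is at most $h^{O(1)}(n+1)^{O(e)}$, and also at most $h^{O(1)}N^{O(\log\log N)}$. For fixed $p$ it is polynomial in the size of $f$, whether $f$ is stored as a tensor with $(n+1)^d$ entries or as an array with $(d+1)^n$ entries.
\item The time is $(hN)^{O(1)}$ if $d$ is fixed, or if $n$ and $e$ differ by a factor at least $d^\varepsilon$ with $\varepsilon>0$ fixed. In these ranges it is optimal up to a power, since writing down generators of $I_p(D)$ can require $N^{\Omega(1)}$ monomials (Example~\ref{ex:output}).
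\item If $f$ is given by the list of its nonzero terms, of bit length $\sigma\ge n$, then randomized time
\[ d^{O(e)}\sigma^{O(1)} \]
suffices to find the jumps of $G_pV^\alpha$ and straight-line programs for its generators (Theorem~\ref{thm:sparse}). In particular, the log canonical threshold is computed in time $d^{O(d)}\sigma^{O(1)}$.
\item If $d$ and $p$ are fixed, or if $n$ is fixed, deterministic polynomial time suffices.
\end{enumerate}
We do not obtain $(hN)^{O(1)}$ in every range: a factor $\log\log N$ remains in the exponent when, for instance, $p=0$ and $n=d$. Nor do we know deterministic algorithms with the exponents in i) and iii). The constants are large, and we make no claim about practical performance.

The proof has two parts. First, the quotient of $\bigoplus_{j\le p}R\,\partial_t^j\delta$ by $G_pV^\alpha$ has projective dimension less than $(p+\alpha)d$, whatever $n$ is. Membership in $G_pV^\alpha$ can therefore be tested on a generic $m$-plane. We deduce the bound from a theorem of Chen and Dirks \cite{CD23}. It is close to the vanishing theorems on projective space in \cite{MP19a,DY25} and to the use of Skoda complexes in \cite{LL07}. Second, on the generic $m$-plane a twisted Fourier transform turns the test into linear algebra for an explicit ordinary differential system of rank $d^m$.

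Several devices are borrowed. The saturation of lattices is due to G\'erard and Levelt \cite{GL73} and was used for isolated singularities by Schulze \cite{Sch01}. The inversion of $\partial_t$ follows Saito \cite{Sai94}, and the perturbation by pure powers is modelled on Canny \cite{Can90}. Random linear sections and straight-line programs are used as in Kaltofen's work on factorization \cite{Kal89}.

Section~\ref{sec:V} recalls the $V$-filtration and proves the bound on syzygies. Section~\ref{sec:alg} constructs the algorithm, proves its correctness and its running time, and ends with examples.

\section{The \texorpdfstring{$V$}{V}-filtration of a polynomial}\label{sec:V}

From now on $f\in R$ is any polynomial of degree $d\ge2$. We write $f_i=\partial f/\partial x_i$, and $\sD$ is the Weyl algebra of $R$. Indices $\alpha,\beta$ of the $V$-filtration are rational.

\subsection{The graph embedding}
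Write $\tau=\partial_t$. On $B=\iota_+R=R[\tau]\delta$ the operators act by
\begin{equation}\label{eq:action}
\partial_i=\frac{\partial}{\partial x_i}-\tau f_i,\qquad t=f-\frac{\partial}{\partial\tau},\qquad s=-\partial_tt=\tau\frac{\partial}{\partial\tau}-\tau f.
\end{equation}
The same formulas define actions on $\widetilde B=R[\tau,\tau^{-1}]\delta$. The operators $s,t,\tau$ commute with $\sD$, and $s\tau=\tau(s+1)$.

The $V$-filtration $V^\alpha=V^\alpha B$ is decreasing, exhaustive, discrete and left continuous, and it has the following properties \cite{Kas83,Mal83,Sai88}.
\begin{enumerate}[i)]
\item $V^\alpha$ is a finitely generated $\sD\langle s,t\rangle$-module.
\item $\tau V^\alpha\subseteq V^{\alpha-1}$ and $tV^\alpha\subseteq V^{\alpha+1}$. The second inclusion is an equality if $\alpha>0$.
\item $s+\alpha$ is nilpotent on $\Gr_V^\alpha=V^\alpha/V^{>\alpha}$.
\end{enumerate}
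Moreover $\delta\in V^{>0}$, because the roots of the Bernstein--Sato polynomial are negative \cite{Kas76}.

Call a nonzero $q\in\Q[s]$ \emph{$\alpha$-admissible} if all its roots are rational and at most $-\alpha$. By iii), such a polynomial acts bijectively on $B/V^\alpha$, and for each $\beta\ge\alpha$ some $\alpha$-admissible polynomial annihilates $V^\alpha/V^\beta$.

\begin{lemma}\label{lem:basic}
\textnormal{(a)} For every $j\ge0$ one has $V^\beta\subseteq t^j\sD[s]\delta$ for $\beta\gg0$.

\textnormal{(b)} For $\alpha\le1$, the space $\widetilde V^\alpha=V^\alpha\oplus\tau^{-1}R[\tau^{-1}]\delta$ is a $\sD[s]$-submodule of $\widetilde B$, and $\widetilde B/\widetilde V^\alpha=B/V^\alpha$.
\end{lemma}

\begin{proof}
The module $\sD[s]\delta$ is stable under $t$. Since $t^i\tau^i\in\C[s]$, a power $t^i$ sends a finite set of generators of $V^1$, and hence all of $V^1$, into $\sD[s]\delta$. Then $V^{1+i+j}=t^{i+j}V^1\subseteq t^j\sD[s]\delta$.

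For (b), by \eqref{eq:action} it suffices to see that $f\delta$ and $f_i\delta$ lie in $V^1$. We have $f\delta=t\delta\in V^1$ and $(s+1)f_i\delta=t\partial_i\delta\in V^1$, and $s+1$ is injective on $B/V^1$.
\end{proof}

\subsection{Hodge ideals}\label{sub:hodge}
Set $G_p=\bigoplus_{j=0}^pR\tau^j\delta$ and $G_pV^\alpha=G_p\cap V^\alpha$. Let $Q_j(\alpha)=\alpha(\alpha+1)\cdots(\alpha+j-1)$.

\begin{theorem}[{\cite[Theorem A$'$]{MP20}}]\label{thm:MP}
If $f$ is reduced and $\alpha>0$, then $I_p(\alpha D)$ is the image of $G_pV^\alpha$ under the $R$-linear map
\[ \sum_jv_j\tau^j\delta\longmapsto\sum_jQ_j(\alpha)f^{p-j}v_j. \]
\end{theorem}

For arbitrary $f$, the image of $G_pV^\alpha$ under $\sum v_j\tau^j\delta\mapsto v_p$ is by definition a higher multiplier ideal \cite{SY23}. The usual multiplier ideal satisfies $\mathcal J(f^\alpha)\delta=G_0V^{>\alpha}$ by \cite[Theorem 0.1]{BS05}. Finally, for $\alpha\in(0,1]$ one has $G_pV^\alpha=G_p$ if and only if the minimal exponent $\tilde\alpha_f$ is at least $p+\alpha$, see \cite{Sai16,MP20}.

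\subsection{Syzygies}
We use two facts from \cite{Sai88,Sai90}. First, with the filtrations induced by $G$ and a shift on each summand, $\bigoplus_{0\le\beta<1}\Gr_V^\beta$ underlies a mixed Hodge module on $\mathbb A^n$, namely the vanishing cycles of $f$. Second,
\begin{equation}\label{eq:tau}
\tau\colon G_{p-1}\Gr_V^{\beta+1}\longrightarrow G_p\Gr_V^\beta\quad\text{is bijective for }\beta<0.
\end{equation}
Let $\theta=\sum x_i\partial_i$, and view $\C$ as $R/(x_1,\dots,x_n)$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.5]{CD23}}]\label{thm:CD}
Let $(\cM,F)$ underlie a mixed Hodge module on $\mathbb A^n$. Suppose that $\cM$ is the direct sum of the generalized eigenspaces $\cM_\chi$ of $\theta$. Then every $F_p\cM$ is graded by $\chi$, and $\Tor_i^R(F_p\cM,\C)_\chi=0$ for all $i$ and all $\chi>0$.
\end{theorem}

In the notation of \cite{CD23}, the part of degree at least $\chi$ of the Koszul complex of $x_1,\dots,x_n$ on $F_p\cM$ is a filtered piece of the complex $A^\chi(\cM)$ at the origin. That complex is filtered acyclic for $\chi>0$.

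\begin{theorem}\label{thm:syz}
Let $\alpha\in(0,1]$ and $\cQ=G_p/G_pV^\alpha$.
\begin{enumerate}[\normalfont(a)]
\item $G_pV^\alpha$ is generated by elements $\sum v_j\tau^j\delta$ with $\deg v_j<(j+\alpha)d$.
\item The projective dimension of $\cQ$ over $R$ is less than $(p+\alpha)d$. In particular, every associated prime of $\cQ$ has height at most $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $f$ is homogeneous. Give $x^\gamma\tau^j\delta$ the degree $|\gamma|-jd$. By \eqref{eq:action}, the operator $\theta-ds$ multiplies a homogeneous element by its degree, so each $V^\beta$ is graded. On the part of degree $j$ of $\Gr_V^\beta$, the operator $\theta-(j-d\beta)=d(s+\beta)$ is nilpotent. Theorem~\ref{thm:CD} therefore gives
\[ \Tor_i^R(G_p\Gr_V^\beta,\C)_j=0\qquad\text{for }j>d\beta, \]
for all $i,p$ and $0\le\beta<1$. As $\tau$ has degree $-d$, \eqref{eq:tau} extends this to all $\beta<1$.

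Since $G_p\subseteq V^{>-p}$, the module $\cQ$ has a finite filtration with quotients $G_p\Gr_V^\beta$, $\beta<\alpha$. Also $\cQ$ vanishes in degrees below $-pd$. Hence
\[ \Tor_i^R(\cQ,\C)_j\ne0\quad\Longrightarrow\quad i-pd\le j<\alpha d. \]
This bounds the projective dimension. The case $i=1$ gives (a), because $G_p$ is free on generators of degree at most $0$.

In general, let $F=x_0^df(x/x_0)$. Over $x_0\ne0$, the coordinates $(x_0,x/x_0,t/x_0^d)$ identify the graph of $F$ with the product of $\C^*$ and the graph of $f$, and they preserve the divisor $t=0$. Now $B$ is the local cohomology along the graph, $G$ is its pole order filtration, and $V$ depends only on the divisor $t=0$. Thus setting $x_0=1$ maps the module $G_pV^\alpha$ of $F$ onto that of $f$. Since $x_0-1$ is a nonzerodivisor on graded modules, it also turns a graded free resolution into a free resolution. This proves both bounds for $f$. The statement on associated primes follows from the Auslander--Buchsbaum formula.
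\end{proof}

\section{The algorithm}\label{sec:alg}

Fix $p$, let $e,m,N$ be as in the introduction, and let $u=(u_1,\dots,u_m)$ be new variables. Define the finite dimensional spaces
\begin{align*}
E&=\textnormal{span}_\C\{x^\gamma\tau^j\delta\mid 0\le j\le p,\ |\gamma|<(j+1)d\},\\
E'&=\textnormal{span}_\C\{u^\gamma\tau^j\delta\mid 0\le j\le p,\ |\gamma|<(j+1)d\}.
\end{align*}
By Theorem~\ref{thm:syz}, $E\cap V^\alpha$ generates $G_pV^\alpha$ for $\alpha\in(0,1]$. The next three subsections produce linear equations for this subspace. We will use the integers
\[ \nu=(m+1)d,\qquad \ell=p+e,\qquad c=\ell d^m,\qquad \Theta=\binom{m+e}{m}d^m. \]
Note that $\nu,\ell,c$ and $\dim E'$ are $\Theta^{O(1)}$, and that $\Theta\le\min\{Nd^m,(4d)^e\}$.

\subsection{Generic sections}
Let $a=(a_1,\dots,a_n)$ be a vector and $M=(M_{ij})$ an $n\times m$ matrix of indeterminates. Put $k=\C(a,M)$. The map $R\to k[u]$, $x\mapsto a+Mu$, is flat, since it is a polynomial extension followed by a localization. For an $R$-module $\cM$ write $\cM_k=k[u]\otimes_R\cM$.

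\begin{lemma}\label{lem:section}
Let $\alpha\in(0,1]$ and $v\in G_p$. Then $v\in V^\alpha$ if and only if $1\otimes v\in(V^\alpha)_k$.
\end{lemma}

\begin{proof}
If $v\notin V^\alpha$, the $R$-submodule of $B/V^\alpha$ generated by $v$ contains a copy of $R/\mathfrak p$, where $\mathfrak p$ is an associated prime of $\cQ$. By Theorem~\ref{thm:syz}, $\mathfrak p$ has height at most $m$. So the generic affine $m$-plane meets its zero set, that is, $(R/\mathfrak p)_k\neq0$. By flatness, $1\otimes v$ is nonzero in $(B/V^\alpha)_k$. The converse is clear.
\end{proof}

If $\cM$ is a $\sD$-module, the chain rule defines commuting operators on $\cM_k$:
\begin{align*}
\partial_{a_i}(\varphi\otimes w)&=\frac{\partial\varphi}{\partial a_i}\otimes w+\varphi\otimes\partial_iw,\\
\partial_{u_j}(\varphi\otimes w)&=\frac{\partial\varphi}{\partial u_j}\otimes w+\sum_iM_{ij}\varphi\otimes\partial_iw.
\end{align*}
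Take further indeterminates $\lambda_1,\dots,\lambda_m$. The operators
\[ \eta_j=\partial_{u_j}+u_j^d+\lambda_ju_j,\qquad j=1,\dots,m, \]
commute, so $\cM_k[\lambda]$ is a module over the polynomial ring $k[\lambda,\eta]$. Let $K=k(\lambda,\eta)$ and
\[ \Phi(\cM)=K\otimes_{k[\lambda,\eta]}\cM_k[\lambda]. \]
This is the generic fibre of the Fourier transform of an exponential twist of $\cM_k$. The functor $\Phi$ is exact.

\begin{lemma}\label{lem:inj}
For every $\sD$-module $\cM$, the map $\cM_k\to\Phi(\cM)$ is injective.
\end{lemma}

\begin{proof}
Suppose that $\Pi(\lambda,\eta)w=0$ with $0\ne w\in\cM_k$ and $0\ne\Pi\in k[\lambda,\eta]$. Let $J\subsetneq k[u,\xi]$ be the ideal generated by the principal symbols of the operators in $k[u]\langle\partial_u\rangle$ that annihilate $w$. Give each $\lambda_j$ order one. Then $\eta_j$ has symbol $\xi_j+\lambda_ju_j$, so the top homogeneous part $\Pi_0$ of $\Pi$ satisfies
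\[ \Pi_0(\lambda,\xi_1+\lambda_1u_1,\dots,\xi_m+\lambda_mu_m)\in J[\lambda]. \]
Let $Z$ be the zero set of $J$ over $\bar k$. We reach a contradiction by showing that
\[ Z\times\mathbb A^m\longrightarrow\mathbb A^{2m},\qquad(u,\xi,\lambda)\longmapsto\big(\lambda,(\xi_j+\lambda_ju_j)_j\big) \]
is dominant.

Characteristic varieties are coisotropic \cite{Gab81}, so the tangent space of $Z$ at a smooth point contains a Lagrangian subspace $T$. It suffices to prove that the determinant of the $m$ linear forms $\xi_j+\lambda_ju_j$ on $T$ is a nonzero polynomial in $\lambda$. Its coefficient of $\prod_{j\in I}\lambda_j$ is the determinant of the forms $u_j$ ($j\in I$) and $\xi_j$ ($j\notin I$). Choose $I$ such that $(u_j)_{j\in I}$ are coordinates on the projection $T'$ of $T$ to the $u$-space. If these $m$ forms vanish at $(u,\xi)\in T$, then $u=0$. Hence $\xi$ annihilates $T'$, and being supported on $I$ it is zero. So this coefficient is nonzero.
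\end{proof}

\subsection{An ordinary differential system}
Put $H=\Phi(\widetilde B)$ and let $\rho\colon\widetilde B\to H$ be the natural map. We omit $\delta$ from the notation in $H$, and regard $\widetilde B_k=k[u,\tau^{\pm1}]$ as a subspace of $H$. The operators $s$ and $\tau$ act $K$-linearly on $H$. Let $g=f(a+Mu)$ and $\Gamma=\{0,\dots,d-1\}^m$.

\begin{lemma}\label{lem:free}
The elements $u^\gamma$, $\gamma\in\Gamma$, form a basis of $H$ over $K[\tau,\tau^{-1}]$.
\end{lemma}

\begin{proof}
On $k[\lambda,\tau^{\pm1}][u]$ the operator $\eta_j$ is $u_j^d+\lambda_ju_j+\partial/\partial u_j-\tau\,\partial g/\partial u_j$. Thus $\eta^{\gamma'}u^\gamma$ equals $u^{d\gamma'+\gamma}$ plus terms of lower degree in $u$. These elements, for $\gamma'\in\N^m$ and $\gamma\in\Gamma$, are therefore a basis over $k[\lambda,\tau^{\pm1}]$.
\end{proof}

The coordinates of a monomial in this basis are found by induction on its degree. Indeed, for a monomial $\varphi$ in $u$ we have in $H$
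\begin{equation}\label{eq:red}
u_j^d\varphi=\eta_j\cdot\varphi-\lambda_j\cdot u_j\varphi-\frac{\partial\varphi}{\partial u_j}+\tau\cdot\frac{\partial g}{\partial u_j}\varphi,
\end{equation}
where now $\eta_j$ is a scalar in $K$. So a monomial of degree $i$ has coordinates in $K[\tau]$ of degree at most $i$. The action of $s$ is computed from \eqref{eq:red} and
\begin{equation}\label{eq:s}
s(\tau^iu^\gamma)=i\tau^iu^\gamma-\tau^{i+1}gu^\gamma.
\end{equation}
As $\deg(gu^\gamma)<\nu$ for $\gamma\in\Gamma$, the operator $s$ raises the $\tau$-degree of coordinates by at most $\nu$.

\subsection{Saturation of lattices}
Define
\[ \Lambda_0=\bigoplus_{\gamma\in\Gamma}\tau^{-1}K[\tau^{-1}]u^\gamma,\qquad\Lambda_j=\sum_{i=0}^js^i\Lambda_0,\qquad\Lambda=\bigcup_j\Lambda_j. \]
The relation $s\tau=\tau(s+1)$ gives $\tau^r\Lambda_j=\sum_{i\le j}s^i\tau^r\Lambda_0$ for all $r\in\Z$. In particular $\Lambda_j$ is a $K[\tau^{-1}]$-module. It lies between $\Lambda_0$ and $\tau^{j\nu}\Lambda_0$, so it is free of rank $d^m$. Note also that $k\otimes E'\subseteq\tau^\ell\Lambda_0$.

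The system $H$ is in general irregular at $\tau=\infty$, and the chain $\Lambda_j$ need not stabilize. The following lemma replaces stabilization.

\begin{lemma}\label{lem:lattice}
One has $\dim_K\tau^\ell\Lambda/\Lambda\le c$ and $\tau^\ell\Lambda_c\cap\Lambda\subseteq\Lambda_{2c}$.
\end{lemma}

\begin{proof}
Each $L_j=\tau^\ell\Lambda_j/\Lambda_j$ has dimension $c$, and $\tau^\ell\Lambda/\Lambda$ is their direct limit. This proves the first claim.

Let $X,X'\colon L_j\to L_{j+1}$ be induced by the inclusion and by $s$. They make $L=\bigoplus L_j$ a graded $K[X,X']$-module generated by $L_0$. The forms of degree $c$ make up a space of dimension $c+1>\dim L_c$, so each vector of a basis of $L_0$ is annihilated by a nonzero such form. Choose $\kappa\in K$ such that $Z=X'-\kappa X$ divides none of these forms. Then $L/ZL$ vanishes in degrees at least $c$. For $j\ge c$ the map $Z\colon L_j\to L_{j+1}$ is thus surjective, and hence bijective.

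Let $T=Z^{-1}X\in\textnormal{End}(L_c)$. On $L_c$ we have $X^i=Z^iT^i$, so $\ker X^i=\ker T^i$. Since $\dim L_c=c$, all these kernels lie in $\ker T^c=\ker X^c$. This is the second claim.
\end{proof}

\begin{proposition}\label{prop:adm}
For every $\alpha\in\Q$ and $v\in(V^\alpha)_k$, there is an $\alpha$-admissible $q$ with $q(s)v\in\Lambda$.
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{eq:bounded}
\rho(\sD[s]\delta)\subseteq\tau^j\Lambda\quad\text{for some }j\ge0.
\end{equation}
Granting this, $\rho(t^j\sD[s]\delta)\subseteq\Lambda$, because $t=-\tau^{-1}s$ maps $\tau^i\Lambda$ into $\tau^{i-1}\Lambda$. By Lemma~\ref{lem:basic}(a), $\rho(V^\beta)\subseteq\Lambda$ for some $\beta\ge\alpha$. Since $k\otimes_\C R\to k[u]$ is onto, $(V^\alpha)_k$ is spanned over $k$ by $\rho(V^\alpha)$. So any $\alpha$-admissible $q$ that annihilates $V^\alpha/V^\beta$ will do.

To prove \eqref{eq:bounded} we adapt the usual uniqueness argument for $V$-filtrations. Let $\Sigma\subset\bar K$ be the set of eigenvalues of $s$ on the finite dimensional space $\Lambda/\tau^{-1}\Lambda$. The eigenvalues on $\tau^i\Lambda/\tau^{i-1}\Lambda$ form the set $\Sigma+i$. Let $\mathcal S$ be the set of nonzero polynomials in $K[s]$ with all roots in $\Sigma-\N$, where $0\in\N$. Consider the $K[s]$-module
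\[ U=\{w\in H\mid q(s)w\in\Lambda\text{ for some }q\in\mathcal S\}. \]
The set $\Sigma+i$ is disjoint from $\Sigma-\N$ for all large $i$, and $H=\bigcup_i\tau^i\Lambda$. Hence $U\subseteq\tau^{j-1}\Lambda$ for some $j\ge1$. Also, for every $w\in U$ and $i\ge0$, some $q\in\mathcal S$ sends $w$ into $\tau^{-i}\Lambda$.

Let $\nabla$ be one of the operators $\partial_{a_r}$ or $u_r$ on $\widetilde B_k[\lambda]$. For $\kappa\in k[\lambda,\eta]$ we have $[\nabla,\kappa]=\kappa'$, where the prime denotes the derivation $\partial/\partial a_r$ or $-\partial/\partial\eta_r$, respectively. So $\nabla$ extends to $H$ with the same rule for $\kappa\in K$, and it commutes with $s$ and $\tau$. By Lemma~\ref{lem:free} there is an $i\ge0$ with $\nabla(\tau^{-i}\Lambda_0)\subseteq\Lambda_0$, and then $\nabla(\tau^{-i}\Lambda)\subseteq\Lambda$. Given $w\in U$, choose $q\in\mathcal S$ with $qw\in\tau^{-i}\Lambda$. Differentiating the coefficients of $q$, we get
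\[ q^2\,\nabla w=q\,\nabla(qw)-q'\,qw\in\Lambda. \]
Therefore $\nabla U\subseteq U$.

Finally, $\rho(\partial_rw)=\partial_{a_r}\rho(w)$ and $\rho(x_rw)=(a_r+\sum_iM_{ri}u_i)\rho(w)$. So $\rho^{-1}(U)$ is a $\sD[s]$-module. It contains $\tau^{-1}\delta$, hence also $\sD[s]\tau^{-1}\delta=\tau^{-1}\sD[s]\delta$. This proves \eqref{eq:bounded}.
\end{proof}

Let $b(s)$ be the minimal polynomial of $s$ on $\tau^\ell\Lambda/\Lambda$. This $K[s]$-module is generated by
\[ \mathcal W=\{\tau^iu^\gamma\mid0\le i<\ell,\ \gamma\in\Gamma\}\subset B_k. \]
Since $V$ is exhaustive, Proposition~\ref{prop:adm} shows that $b$ lies in $\Q[s]$ and has only rational roots. By Lemma~\ref{lem:lattice}, $\deg b\le c$. Let $b_\alpha$ be the monic $\alpha$-admissible factor of $b$ of largest degree.

\begin{theorem}\label{thm:crit}
Let $\alpha\in(0,1]$. An element $v\in k\otimes E'$ lies in $(V^\alpha)_k$ if and only if $b_\alpha(s)v\in\Lambda_{2c}$. An element $v\in E$ lies in $V^\alpha$ if and only if $b_\alpha(s)\rho(v)\in\Lambda_{2c}$.
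\end{theorem}

\begin{proof}
Let $v\in k\otimes E'$. If $v\in(V^\alpha)_k$, the minimal polynomial of its class in $\tau^\ell\Lambda/\Lambda$ is $\alpha$-admissible by Proposition~\ref{prop:adm}, so it divides $b_\alpha$. Thus $b_\alpha(s)v\in\tau^\ell\Lambda_c\cap\Lambda\subseteq\Lambda_{2c}$.

Conversely, suppose that $b_\alpha(s)v\in\Lambda$. By Lemma~\ref{lem:basic}(b), $\Phi(\widetilde V^\alpha)$ is a $K[s]$-submodule of $H$. It contains $\Lambda_0$, and hence $\Lambda$. So $b_\alpha(s)$ annihilates the image of $v$ in $\Phi(B/V^\alpha)$. But $b_\alpha(s)$ is an automorphism of the $\sD$-module $B/V^\alpha$, so this image is zero. By Lemma~\ref{lem:inj}, $v$ already vanishes in $(B/V^\alpha)_k$.

The second assertion follows from Lemma~\ref{lem:section}, since $\rho(E)\subseteq k\otimes E'$.
\end{proof}

\subsection{The algorithm}
Assume now that $f$ has integer coefficients, and let $h$ be as in the introduction. The algorithm evaluates the test of Theorem~\ref{thm:crit} at random values of $\omega=(a,M,\lambda,\eta)$.

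For $w\in\tau^{\ell+2c\nu}\Lambda_0$, let $[w]$ be the vector of its coefficients on $\tau^iu^\gamma$, for $0\le i<\ell+2c\nu$ and $\gamma\in\Gamma$. It records $w$ modulo $\Lambda_0$. Let $P$ be the matrix with columns
\[ [s^i\tau^{-j}u^\gamma],\qquad0\le i\le2c,\quad1\le j\le2c\nu,\quad\gamma\in\Gamma. \]
Larger values of $j$ give elements of $\Lambda_0$. So $w\in\Lambda_{2c}$ if and only if $[w]\in\im P$. The matrix $P$ has $\Theta^{O(1)}$ rows and columns.

\begin{lemma}\label{lem:size}
Let $w$ be an element of $\mathcal W$, a monomial of $E'$, or the image under $\rho$ of a monomial of $E$, and let $i\le c$. The entries of $P$ and of $[s^iw]$ lie in $\Z[\omega]$ and have degree $\Theta^{O(1)}$. The sum of the absolute values of their coefficients has $(h\Theta)^{O(1)}$ bits. They are obtained from $\omega$ and the coefficients of $g$ by $\Theta^{O(1)}$ ring operations, whose intermediate results obey the same bounds.
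\end{lemma}

\begin{proof}
We need the coordinates of the monomials in $u$ of degree at most $\max\{e,\nu\}$. There are $\Theta^{O(1)}$ of them, because $\binom{m+\nu}{m}\le(8d)^m$. They are tabulated by the recursion \eqref{eq:red}, which has depth at most $\max\{e,\nu\}$. A monomial of $E$ is expanded by fewer than $e$ multiplications by entries of $a+Mu$. Then \eqref{eq:s} is applied at most $2c$ times. Each of these recursions is linear, so degrees and bit lengths grow additively with the number of steps.
\end{proof}

The coefficients of $g$ are obtained in the same way, with $\Theta^{O(1)}$ operations for each term of $f$. Below, \emph{random} means that the coordinates are drawn independently and uniformly from $\{1,\dots,S\}$. Here $S$ is the least power of $2$ above $(N\Theta)^{C_0}$, and $C_0$ is a sufficiently large absolute constant.

\begin{algorithm}[Generators of $G_pV^\alpha$]\label{alg}\leavevmode
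\begin{algorithmic}[1]
\REQUIRE $f\in\Z[x_1,\dots,x_n]$ of degree $d\ge2$, and $p\in\N$.
\ENSURE Numbers $0=\alpha_0<\dots<\alpha_l=1$ and, for each $i\ge1$, a set that generates $G_pV^\alpha$ for all $\alpha\in(\alpha_{i-1},\alpha_i]$.
\STATE $r\gets\dim E$; draw random points $\omega_0,\dots,\omega_r$
\STATE $b\gets$ the monic polynomial in $\Q[s]$ of least degree, at most $c$, with $[b(s)w](\omega_0)\in\im P(\omega_0)$ for all $w\in\mathcal W$
\STATE factor $b$; fail if it does not exist or does not split over $\Q$
\STATE $\{\alpha_1<\dots<\alpha_l\}\gets\{\alpha\in(0,1)\mid b(-\alpha)=0\}\cup\{1\}$
\FOR{$\alpha\in\{\alpha_1,\dots,\alpha_l\}$}
\STATE $E^\alpha\gets\{v\in E\mid[b_\alpha(s)\rho(v)](\omega_j)\in\im P(\omega_j)\text{ for }j=1,\dots,r\}$
\ENDFOR
\RETURN the $\alpha_i$ and rational bases of the spaces $E^{\alpha_i}$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
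Algorithm~\ref{alg} runs in time $(hNd^m)^{O(1)}$. With probability at least $3/4$ its output is correct, and $E^{\alpha_i}=E\cap V^\alpha$ for all $i$ and all $\alpha\in(\alpha_{i-1},\alpha_i]$. If $e$ is fixed, or if $n$ is fixed, this output can be computed deterministically in time polynomial in $h,n,e$.
\end{theorem}

\begin{proof}
We use that a nonzero polynomial of degree $j$ over a field of characteristic zero vanishes at a random point with probability at most $j/S$, see \cite{Sch80}. Call an event \emph{negligible} if its probability is at most $(N\Theta)^{O(1)}/S$, with an exponent independent of $C_0$.

Let $\Delta$ be a nonzero minor of $P$ of maximal size. Bordering it by one further row and by the last column of $(P\mid y)$ gives linear forms in a vector $y$. Let $C$ be the matrix of these forms. Then $\ker C=\im P$ over $K$, and also at every point where $\Delta\ne0$. By Lemma~\ref{lem:size}, $\Delta$ and the entries of $C$ have degree $\Theta^{O(1)}$. Outside a negligible event, $\Delta(\omega_j)\ne0$ for all $j$.

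Consider Line 2. By Lemma~\ref{lem:lattice}, a polynomial $q\in K[s]$ of degree at most $c$ annihilates $\tau^\ell\Lambda/\Lambda$ if and only if $C[q(s)w]=0$ for all $w\in\mathcal W$. The true minimal polynomial $b$ has constant coefficients, so it satisfies these equations at $\omega_0$. The vectors $(C[s^iw])_{w\in\mathcal W}$, for $i<\deg b$, are independent over $K$. This is witnessed by a minor of degree $\Theta^{O(1)}$, so they stay independent at $\omega_0$ outside a negligible event. Then Line 2 finds $b$.

By Theorem~\ref{thm:crit}, an element $v\in E$ lies in $V^\alpha$ if and only if the polynomial vector $C[b_\alpha(s)\rho(v)]$ vanishes identically. In particular $E\cap V^\alpha$ is constant on each interval $(\alpha_{i-1},\alpha_i]$, as $b_\alpha$ is. Let $E_j$ be the space of those $v$ for which this vector vanishes at $\omega_1,\dots,\omega_j$. It contains $E\cap V^\alpha$. If it is larger, choose $v\in E_j\setminus V^\alpha$. Outside a negligible event the vector of $v$ is nonzero at $\omega_{j+1}$, and then $\dim E_{j+1}<\dim E_j$. There are $r\le(p+1)N$ steps and at most $c+1$ values of $\alpha$. So outside a negligible event Line 6 gives $E^\alpha=E_r=E\cap V^\alpha$ for all of them. By Theorem~\ref{thm:syz} this space generates $G_pV^\alpha$. For large $C_0$ the total probability of error is at most $1/4$.

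By Lemma~\ref{lem:size}, Line 2 solves at most $c+1$ rational linear systems of bit size $(hN\Theta)^{O(1)}$. Line 3 takes polynomial time \cite{LLL82}. Line 6 solves at most $c+1$ further systems of bit size $(hN\Theta)^{O(1)}$. Linear algebra over $\Q$ takes polynomial time and $\Theta\le Nd^m$, so the time bound follows.

For the last assertion keep $\omega$ symbolic. All polynomials involved have degree $\Theta^{O(1)}$ in $n(m+1)+2m$ variables. If $e$ is fixed, this degree is bounded. If $n$ is fixed, the number of variables is bounded and $\Theta=e^{O(1)}$. In both cases the polynomials can be expanded in polynomial time. Find $\Delta$ and $C$ by successive bordering, computing determinants as in \cite{Ber84}. Then $b$ and $E\cap V^\alpha$ are obtained by equating to zero the coefficients of the polynomial vectors above.
\end{proof}

\begin{corollary}
Within the bounds of Theorem~\ref{thm:main} one can compute, for all $\alpha\in(0,1]$ and $j\le p$, generators of the higher multiplier ideals of level $j$ and, if $f$ is reduced, of the Hodge ideals $I_j(\alpha D)$. With $p=0$ one obtains the multiplier ideals and the jumping numbers in $(0,1)$. The running time of Algorithm~\ref{alg} is at most $h^{O(1)}(n+1)^{O(e)}$, and at most
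\[ h^{O(1)}N^{O(1+\kappa)},\qquad\text{where}\quad\kappa=\frac{\log d}{\log(1+\max\{n,e\}/m)}=O(\log\log N). \]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:syz}, $E\cap V^\alpha\cap G_j$ generates $G_jV^\alpha$. So the jumps of this module are the jumps of the dimension of that space. Now apply Subsection~\ref{sub:hodge}, keeping $\alpha$ symbolic on each interval in Theorem~\ref{thm:MP}.

We have $N\le(n+1)^e$. Also $d^m\le(n+1)^e$: this is clear if $d\le n$, and otherwise $d^m\le(d+1)^n\le(n+1)^d$. Next, $N\ge(1+\max\{n,e\}/m)^m\ge2^m$, so $d^m\le N^\kappa$. If $d\le m^2$, then $\kappa\le2\log_2m\le2\log_2\log_2N$. If $d>m^2$, then $e/m>\sqrt d$ and $\kappa\le2$.
\end{proof}

Since $N\le\binom{n+d}{n}^{p+1}$, these estimates also show that for fixed $p$ the time is polynomial in $h$ and $\min\{(n+1)^d,(d+1)^n\}$.

\subsection{Sparse polynomials}
The factor $N$ in Theorem~\ref{thm:main} comes from writing polynomials in all $n$ variables term by term. It disappears if they are written as \emph{straight-line programs}, that is, as sequences of additions and multiplications that start from the variables and from rational constants.

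\begin{theorem}\label{thm:sparse}
Let $f\in\Z[x_1,\dots,x_n]$ be given by the list of its nonzero terms, of bit length $\sigma\ge n$. There is a randomized algorithm that runs in time $(\sigma\Theta)^{O(1)}\le d^{O(e)}\sigma^{O(1)}$ and, with probability at least $3/4$, does the following.
\begin{enumerate}[\normalfont(a)]
\item It finds the maximal subintervals of $(0,1]$ on which $G_pV^\alpha$ is constant, and decides for each of them whether $G_pV^\alpha=G_p$.
\item For each interval it returns at most $(p+1)4^e$ generators $\sum v_j\tau^j\delta$ of $G_pV^\alpha$. Each polynomial $v_j$ is given as a quotient of two straight-line programs.
\end{enumerate}
\end{theorem}

\begin{proof}
We keep the notation of the proof of Theorem~\ref{thm:main} and disregard negligible events. Random numbers have $O(e\log(n+1)+\log\Theta)$ bits, which is within the time bound.

(a) Run Lines 2--4 of Algorithm~\ref{alg} at a random point $\omega_0$, and read the position of a minor $\Delta$ from $P(\omega_0)$. By Lemma~\ref{lem:size} and the division-free computation of determinants \cite{Ber84}, the entries of the matrix of the map $v\mapsto C[b_\alpha(s)v]$ on $E'$ have straight-line programs of size $(\sigma\Theta)^{O(1)}$. They can be evaluated at a random point within the same bound. Substitute $\dim E'$ random values for $(\lambda,\eta)$ in this matrix and stack the results into a matrix $\widehat C(a,M)$. The argument used for the spaces $E_j$, now over the field $k$, shows that its kernel is
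\[ Y^\alpha=(k\otimes E')\cap(V^\alpha)_k=(k\otimes E')\cap(G_pV^\alpha)_k. \]
The second equality holds by flatness. By Lemma~\ref{lem:section} and Theorem~\ref{thm:syz}, $Y^\alpha$ and $G_pV^\alpha$ determine each other, and $Y^\alpha=k\otimes E'$ exactly when $G_pV^\alpha=G_p$. The spaces $Y^\alpha$ are nested, so it suffices to compute the rank of each $\widehat C$ at a random point.

(b) Suppose first that $f$ is homogeneous. Give $a_i,u_j$ degree $1$ and $\tau$ degree $-d$. Order the monomials $u^\gamma\tau^j$, $0\le j\le p$, by increasing degree, breaking ties arbitrarily. Those in $E'$ form an initial segment. Let $\cB$ be the set of monomials of $E'$ whose column in $\widehat C$ is independent of the earlier columns. For every other monomial $w$ of $E'$ there is a unique element
\[ y_w=w-\sum_{w'\in\cB}c_{w,w'}w'\in Y^\alpha,\qquad c_{w,w'}\in k. \]
Evaluation at a random point finds $\cB$ and the position of a nonzero maximal minor $\Delta_1(a,M)$ in the columns $\cB$. By Cramer's rule, each $c_{w,w'}$ is a minor of $\widehat C$ divided by $\pm\Delta_1$.

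Let $k_0=\C(M)$. We claim that $y_w$ is a homogeneous element of $k_0[a]\otimes E'$. Consider the graded module $\cQ'=k_0[a,u]\otimes_R\cQ$, where $x\mapsto a+Mu$. By flatness,
\[ \Tor_1^{k_0[a]}(\cQ',k_0)=\Tor_1^R(\cQ,k_0[u]), \]
where on the right $x\mapsto Mu$. Thus $k_0[u]$ is the quotient of $k_0[x]$ by $n-m$ generic linear forms. By Theorem~\ref{thm:syz}, $\cQ$ has depth at least $n-m$, so this group vanishes. As $\cQ'$ is graded and bounded below, it is free over $k_0[a]$. A basis $\cB'$ is given by the monomials that are independent of the earlier ones in $\cQ'/(a)\cQ'$.

Any other monomial $w$ equals, in $\cQ'$, a homogeneous $k_0[a]$-combination of $\cB'$. Only monomials earlier than $w$ occur in it. For those of the same degree as $w$ this is seen modulo $(a)$, and the others have smaller degree. Since $\cB'$ remains a basis of $\cQ_k=k\otimes_{k_0[a]}\cQ'$, it follows that $\cB=\cB'\cap E'$ and that the $y_w$ are these relations. This proves the claim. It also shows that the $y_w$ span the kernel of $k_0[a]\otimes E'\to\cQ'$ over $k_0[a]$.

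This kernel lies in $k_0[a,u]\otimes_RG_pV^\alpha$, and it contains $v(a+Mu)$ for every $v\in E\cap V^\alpha$. Setting $u=0$ and $a=x$, we conclude that the homogeneous elements
\[ z_w=y_w|_{u=0,\,a=x} \]
lie in $k_0\otimes_\C G_pV^\alpha$ and generate it over $k_0[x]$. There are at most $\dim E'\le(p+1)4^e$ of them.

It remains to specialize $M$. Let $\epsilon(M)$ be a nonzero coefficient of $\Delta_1$, viewed as a polynomial in $a$. By Gauss's lemma, $\epsilon z_w$ lies in $\C[M]\otimes_\C G_pV^\alpha$, and it has degree $\Theta^{O(1)}$ in $M$. The products of the $\epsilon z_w$ with monomials in $x$ that have total degree less than $d$ span $k_0\otimes(E\cap V^\alpha)$. This is witnessed by a minor of degree $(N\Theta)^{O(1)}$ in $M$, which we need not compute. At a random $M_0$ neither this minor nor $\epsilon$ vanishes. Then $\Delta_1(x,M_0)\ne0$, and the $z_w(M_0)$ generate $G_pV^\alpha$. Cramer's rule gives their coefficients in the required form.

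If $f$ is not homogeneous, apply this to its homogenization, which changes $\Theta$ only polynomially, and then set $x_0=1$ as in Theorem~\ref{thm:syz}. To keep the denominator nonzero, substitute $(\zeta,\zeta x)$ for $(x_0,x)$ with $\zeta$ random, and divide the coefficient of $\tau^j$ in $z_w$ by $\zeta^{\deg w+jd}$.
\end{proof}

For $p=0$, part (a) gives the jumping numbers in $(0,1)$, and hence the log canonical threshold, in time $d^{O(d)}\sigma^{O(1)}$.

\subsection{Examples}
The first example concerns the size of the Bernstein--Sato polynomial. The other three show how far the bounds above are optimal.

\begin{example}\label{ex:roots}
Let $f=\sum_{i<n}(x_{i+1}-x_i^2)^2+x_n^2$ with $n\ge2$. In the coordinates $x_1$ and $y_i=x_{i+1}-x_i^2$, the Hessian at the origin has corank one, and on real points near the origin $f$ is comparable to $|y|^2+x_1^{2^n}$. By the splitting lemma the singularity has type $A_{2^n-1}$, so $b_f$ has at least $2^n-1$ distinct roots. For fixed $p$ the algorithm of \cite{Bla22} therefore takes at least exponential time on this family, while ours take polynomial time.
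\end{example}

\begin{example}
Let $f=x_1^d+\dots+x_n^d$ with $n<(p+\alpha)d$. Since $\tilde\alpha_f=n/d$, the module $\cQ$ is nonzero. It is supported at the origin, the only singular point, so its projective dimension is $n$. Thus Theorem~\ref{thm:syz}(b) is sharp whenever $(p+\alpha)d>1$.
\end{example}

\begin{example}\label{ex:output}
Let $n\ge4$, $d\ge3$ and $n'=\lfloor n/2\rfloor$. Put $y_1=x_1+\dots+x_{n'}$, $y_2=x_{n'+1}+\dots+x_n$ and $f=y_1^d+y_2^d$. Hodge ideals commute with smooth pull-back, so the homogeneous ideal $I_p(D)$ is extended from $\C[y_1,y_2]$. There $I_0(D)=(y_1,y_2)^{d-2}$, and the Hodge filtration is generated at level $0$ by \cite[Theorem B]{MP19a}. Hence the least degree $j$ of a nonzero form in $I_p(D)$ satisfies
\[ j\ge(p+1)(d-1)-1\ge e/3. \]
Every generating set of $I_p(D)$ contains a polynomial with a nonzero component of degree $j$. This component is a form in $y_1,y_2$, and distinct products $y_1^iy_2^{j-i}$ have no monomial in $x$ in common. So the polynomial has at least
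\[ \min_i\binom{n'-1+i}{i}\binom{n'-1+j-i}{j-i}\ge\binom{n'-1+j}{j} \]
terms. As $n'-1\ge n/5$ and $j\ge e/3$, this number is $N^{\Omega(1)}$. For $n\ge e^2$ it is $n^{\Omega(e)}$.
\end{example}

\begin{example}
Encode a 3-CNF formula with $r$ variables and $O(r)$ clauses by equations $\varphi_i(x)=0$ of degree at most $3$. Let $f=\sum y_i\varphi_i(x)$, a polynomial of degree at most $4$ in $n=O(r)$ variables. The hypersurface $f=0$ is singular exactly when the formula is satisfiable. In that case $\tilde\alpha_f\le n/2$ by \cite[Theorem E]{MP20}, and otherwise $\tilde\alpha_f=\infty$. So, for $p=n$, the formula is unsatisfiable if and only if $G_pV^1=G_p$. Theorem~\ref{thm:sparse} decides this in time $2^{O(p)}\sigma^{O(1)}$. By the sparsification lemma \cite{IPZ01}, time $2^{o(p)}\sigma^{O(1)}$ is impossible unless the randomized exponential time hypothesis fails.
\end{example}

\end{document}
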